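\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The Levi Problem On Strongly Pseudoconvex K\"ahler $G$-Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MR Classification numbers: 32E40; 32W05; 32M05}
\maketitle

\begin{abstract}
Let a Lie group $G$ with finitely many components act freely, properly and cocompactly on a strongly pseudoconvex complex manifold. We prove that if $G$ preserves a K\"ahler metric, then every boundary point is a local peak point of a holomorphic function of at most exponential growth, and that holomorphic functions separate points and jets near the boundary. The group need not be unimodular, and nothing is assumed about the position of its orbits. The K\"ahler hypothesis cannot be omitted, and the functions cannot in general be chosen square-integrable.
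\end{abstract}

\section{Introduction}

\subsection{Basic definitions and statement of main theorem}
Suppose that a Lie group $G$ acts freely and properly by biholomorphisms on a complex manifold $\widetilde M$ of dimension $n$. Let $M\subset\widetilde M$ be a connected invariant domain with nonempty, smooth, strongly pseudoconvex boundary $bM$. If $X=\bar M/G$ is compact, we call $M$ a {\it strongly pseudoconvex $G$-bundle}. We call it a {\it K\"ahler} $G$-bundle if $G$ also preserves a K\"ahler form $\omega$ on $\widetilde M$. Write $r$ for the distance in $\bar M$ from a fixed point. A function or section has {\it exponential growth} if it is $O(e^{Cr})$ for some $C$.

The Levi problem asks for a holomorphic function on $M$ which blows up at a given boundary point. We solve it for all connected groups in the K\"ahler case.

\begin{theorem}\label{main}
Let $G$ be a Lie group with finitely many components and let $M$ be a strongly pseudoconvex K\"ahler $G$-bundle.
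\begin{enumerate}
\item For every $p\in bM$ there is a function $f$, holomorphic near $\bar M\setminus\{p\}$, such that $|f(x)|\to\infty$ as $x\to p$ in $\bar M$. It has exponential growth on $\bar M$ outside each neighborhood of $p$, and $e^{-Cr}f\in L^2(M)$ for some $C$.
\item There is an invariant neighborhood $U$ of $bM$ in $\bar M$ such that any finite jets at finitely many points of $U$ are attained by a function of exponential growth on $\bar M$, holomorphic near $\bar M$.
\end{enumerate}
\end{theorem}

In particular, $\mathcal O(M)$ provides local coordinates outside an invariant analytic set lying at a positive distance from $bM$.

\subsection{Compact case and regular coverings}
For compact $\bar M$ the problem was solved by Grauert \cite{Gr}. Gromov, Henkin and Shubin \cite{GHS} treated discrete $G$. They replaced the finite dimensionality of cohomology by finiteness of its von Neumann dimension, in the manner of Atiyah \cite{A}, and found square-integrable local peak functions at all boundary points. Brudnyi \cite{Br} extended this to arbitrary coverings of a compact strongly pseudoconvex manifold.

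\subsection{$G$-bundles}
For unimodular $G$, Perez \cite{P1} proved that the $\db$-Neumann Laplacian is $G$-Fredholm. He deduced in \cite{P2} that the Bergman space $L^2\mathcal O(M)$ has infinite $G$-dimension if the action is ``amenable,'' which means that convolution along the orbits does not smooth out a certain boundary singularity. Della Sala and Perez verified this condition for thickened Grauert tubes \cite{DP1}, and whenever some boundary orbit is complex tangential \cite{DP2}. It is asked in \cite{P2}, following \cite{GHS}, whether these hypotheses have any bearing on the existence of holomorphic functions. Theorem \ref{main} shows that in the K\"ahler case neither unimodularity nor amenability is needed, once exponential growth is allowed.

The main difficulty is that a nonunimodular group provides no dimension with which to count cohomology. We study instead the flows of the fields $Jv$, $v\in\fg$. After passing to a solvable group, we show that the elements whose flow exists for all positive time form a convex cone $\fc$. If $\fc=0$, the exit times give a uniformly strictly plurisubharmonic function. If $\fc\ne0$, the group turns out to resemble the affine group of a Siegel domain: $\fc$ spans an abelian ideal $\fa$, the group acts transitively on the interior of $\fc$, and the centralizer $Z$ of $\fa$ is nilpotent. At a fixed $\fa$-frequency and with a suitable weight, the obstruction to solving $\db$ lives on a set which is compact modulo $Z$. The trace of the unimodular group $Z$ can then be used. A Monge--Amp\`ere estimate shows that local solutions outnumber the obstructions.

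\subsection{Important examples}
The hypotheses hold for Grauert tubes of connected groups \cite{HHK}. They also hold for the example of \cite[\S3]{GHS}, a domain in the Siegel half-space, invariant under a connected nonunimodular group, with $L^2\mathcal O(M)=\{0\}$. So the weight in Theorem \ref{main} is needed.

The manifold may contain compact curves. Let $\widetilde M$ be the product of the upper half-plane with the blow-up of $\CC^2$ at $0$. Let $G$ act by $(z,\zeta)\mapsto(\lambda^2z+b,\lambda\zeta)$, with $\lambda>0$, $b\in\RR$, and let $M=\{|\zeta|^2<\im z\}$. An invariant K\"ahler form is the sum of $\ddb(|\zeta|^2/\im z-\log\im z)$ and the pull-back of the Fubini--Study form.

Without the K\"ahler hypothesis the theorem is false. Let $G=\RR^2\rtimes\RR_+$ act on $\widetilde M=\CC^2\setminus\RR^2$ by $(z_1,z_2)\mapsto(\lambda^2z_1+b_1,\lambda z_2+b_2)$. With $y_j=\im z_j$, put
\[M=\{y_2>0\}\cup\{|y_1|>y_2^2\}.\]
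The boundary $\{|y_1|=y_2^2,\ y_2<0\}$ is strongly pseudoconvex and $X$ is an arc. The base of this tube is connected and has convex hull $\RR^2$. By Bochner's tube theorem, every holomorphic function on $M$ is entire.

\subsection{Other approaches and results}
We borrow several ideas. Brudnyi \cite{Br} obtains functions by multiplying $L^2$ forms by anticanonical sections. The use of vector fields to produce plurisubharmonic functions is due to Hirschowitz \cite{Hi}. The relation between positive generators and holomorphic semigroups comes from Ol'shanskii \cite{O}; see also \cite{N}. Lemma \ref{short} uses Brody's reparametrization \cite{Bro}. Lemma \ref{gap} is a localization estimate of the kind used by Tian and Zhang \cite{TZ}, and it is applied to the familiar peak sections of \cite{T}.

We do not prove that $M$ is holomorphically convex, and we do not recover the unweighted conclusion of \cite{P2}. The case of a general group with infinitely many components remains open.

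Section 2 reduces the theorem to a statement about anticanonical sections. Sections 3 and 4 study the flows and the cone, and Section 5 determines the structure of the group. Section 6 contains the $L^2$ estimates, and Section 7 completes the proof.

\section{Holomorphic Forms and Anticanonical Sections}

\subsection{Holomorphic forms}
The letters $c,C$ denote positive constants, and $\approx$ means that a ratio lies between two such constants. Since $X$ is compact, invariant data are uniformly bounded and $\bar M$ is complete. A set is {\it compact modulo} a subgroup $Z$ if it is contained in the $Z$-saturation of a compact subset of $M$.

Choose an invariant defining function $\rho$ which is smooth and plurisubharmonic near $\bar M$, and is strictly plurisubharmonic without critical points on the {\it collar} $\{-1\le\rho\le0\}$. Such a function is obtained by composing any invariant defining function with a suitable convex function. Put $M_*=\{\rho\le-1/2\}$. For small $\epsilon>0$ the domain $M_\epsilon=\{\rho<\epsilon\}$, with defining function $\rho-\epsilon$, satisfies the same hypotheses as $M$.

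The K\"ahler metric $\omega-\ddb\log(-\rho)$ is complete on $M$. Hence we have the following case of \cite[Th\'eor\`emes 4.1, 5.1]{D1}.

\begin{theorem}\label{dem}
Let $L\to M$ be a line bundle with a possibly singular metric whose curvature dominates a continuous form $\theta\ge0$. Let $f$ be a square-integrable $\db$-closed $L$-valued $(n,1)$-form, and suppose $\theta\ge c\,\omega$ on its support. Then $f=\db u$ with $u$ square-integrable.
\end{theorem}

Let $\mathcal H$ be the Hilbert space of square-integrable holomorphic $n$-forms on $M$.

\begin{lemma}\label{forms}
For each $p\in bM$ there is $\alpha_p\in\mathcal H$ which is holomorphic near $\bar M\setminus\{p\}$, is bounded on $\bar M$ outside each neighborhood of $p$, and tends to infinity at $p$. Any finite jets at finitely many points of $\{-1<\rho<0\}$ are attained by an element of $\mathcal H$.
\end{lemma}
\begin{proof}
Let $F$ be the Levi polynomial at $p$, so that $\re F\le-c|z-p|^2$ on $\bar M$ near $p$. Let $\chi$ be a cutoff with small support, equal to $1$ near $p$. The form $\db\chi\wedge\log(-F)\,dz$ extends smoothly to some $M_\epsilon$. By Theorem \ref{dem} on $M_\epsilon$ with weight $\rho$, it equals $\db u$ for a smooth $u\in L^2(M_\epsilon)$. Outside a compact set $u$ is holomorphic, so it is bounded on $\bar M$ by the mean value inequality. Take $\alpha_p=\chi\log(-F)\,dz-u$. To prescribe $k$-jets at points $x_j$, correct cut-off polynomials using the weight $s\rho+(n+k)\sum\chi_j\log|z-x_j|^2$ with $s$ large.
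\end{proof}

Let $K$ be the canonical bundle. Let $\mathcal S$ be the space of holomorphic sections of $K^{-1}$ on $M$ which have exponential growth on each set $\{\rho\le-\epsilon\}$. Their common zero set $B$ is an invariant analytic subset of $M$, a priori possibly all of $M$. Theorem \ref{main} will follow from Lemma \ref{forms} and the next statement.

\begin{prop}\label{anti}
The set $B$ does not meet $\{\rho>-1\}$.
\end{prop}

\subsection{Reduction of the structure group}\label{red}
In proving Proposition \ref{anti} we may replace $G$ by a closed cocompact subgroup. We may also divide $M$ and $G$ by a discrete normal subgroup, since sections of exponential growth pull back.

So assume that $G$ is connected. If its center is discrete, we divide by it and obtain a group with a faithful representation. Such a group is the semidirect product of a simply connected solvable group and a linear reductive group \cite[Ch.\ XVIII]{Ho}. By the Iwasawa decomposition it has a closed, cocompact, simply connected solvable subgroup. If that subgroup is trivial, then $\bar M$ is compact, and $M$ is a proper modification of a Stein space with exceptional set in $\{\rho\le-1\}$. The proposition then follows from the direct image theorem and Cartan's Theorem A. Two cases remain.
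\begin{itemize}
\item The {\it central case}: $G$ has a closed central subgroup $A$ isomorphic to $\RR$ or to a circle.
\item The {\it solvable case}: $G$ is nontrivial, simply connected and solvable.
\end{itemize}

\section{Trajectories}

We identify $v\in\fg$ with the vector field it generates and write $|v|_x$ for its length at $x$. Because the action is free, $|\cdot|_x$ is a norm on $\fg$, and
\begin{equation}\label{norm}
|\Ad(g)v|_{gx}=|v|_x,\qquad |\nabla v|\le C|v|\quad\text{on }\bar M.
\end{equation}
A {\it trajectory} of $v$ is an integral curve of $Jv$. Let $\phi^v_t$ be the local flow of $Jv$, and put $\phi^v=\phi^v_1$. Let $T_v(x)\in(0,\infty]$ be the lifetime in $M$ of the forward trajectory from $x$. We have $g\phi^v_t=\phi^{\Ad(g)v}_tg$.

By \eqref{norm}, $1/|v|$ is a Lipschitz function of time along trajectories, with a uniform constant. Hence
\begin{equation}\label{low}
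T_v(x)\ge c_\epsilon/|v|_x\qquad(\rho(x)\le-\epsilon).
\end{equation}
The map $s+it\mapsto\exp(sv)\phi^v_tx$ is holomorphic. So an invariant analytic set, such as $B$, contains every trajectory that it meets. Also $(Jv)^2\rho=2\ddb\rho(v,Jv)$. Thus $\rho$ is convex along trajectories, and $(Jv)^2\rho\ge c|v|^2$ in the collar.

\begin{lemma}\label{tri}
Let $v\ne0$, $x_t=\phi^v_tx$ and $T=T_v(x)$. One of the following holds.
\begin{enumerate}
\item The trajectory {\rm exits}: $T<\infty$, the speed is bounded, and $x_t$ reaches $bM$ transversally.
\item The trajectory {\rm escapes}: $T<\infty$ and $|v|_{x_t}\ge c/(T-t)$.
\item $T=\infty$ and $\rho(x_t)$ is nonincreasing.
\end{enumerate}
In the last two cases $\lim\rho(x_t)\le-1$. In particular, if $\rho(x)>-1$ and $Jv\rho(x)\ge0$, the trajectory exits.
\end{lemma}
\begin{proof}
If $T<\infty$, then $1/|v|_{x_t}$ has a limit. If the limit is positive, $x_t$ converges to a boundary point, transversally by convexity of $\rho$. If it is zero, we have (2). An escaping trajectory cannot end in the collar, since $\rho''\ge c(T-t)^{-2}$ would make $\rho$ unbounded. If $T=\infty$, the bounded convex function $\rho(x_t)$ is nonincreasing, and $|v|_{x_t}\ge c/t$ for large $t$. If $x_t$ stayed in the collar we would have $-\rho'(t)=\int_t^\infty\rho''\ge c/t$, which is again impossible.
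\end{proof}

\begin{lemma}\label{psh}
For $v\neq0$, the function $-T_v$ is plurisubharmonic or identically $-\infty$. On the open set of pairs $(x,v)$ whose trajectory exits, $T_v(x)$ is smooth and $-\log T_v$ is strictly plurisubharmonic in $x$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a small ball in a complex hypersurface transversal to $v$. The map $\Phi(z,s+it)=\exp(sv)\phi^v_tz$ is locally biholomorphic on
\[\mathcal D=\{(z,s+it)\mid z\in\Sigma,\ -\delta<t<T_v(z)\}.\]
Write the closed form $\iota_v\Phi^*\omega$ as $dm$, where $m=m(z,t)$. The closed $(1,1)$-form $\Phi^*\omega-2\ddb\int_0^tm\,dt$ is annihilated by $v$, so it comes from $\Sigma$. Hence $\Phi^*\omega$ has a potential $\Psi(z,t)$, with $\Psi_{tt}=2|v|^2$.

The function $\Psi-\log(-\rho\circ\Phi)$ is plurisubharmonic and convex in $t$. By Lemma \ref{tri} it tends to $+\infty$ as $t$ increases to a finite $T_v(z)$. By convexity it then tends to $+\infty$ at each boundary point of $\mathcal D$ with $z\in\Sigma$ and $t\ge T_v(z)$. So $\mathcal D$ is pseudoconvex, and $-T_v$ is plurisubharmonic on $\Sigma$. In these coordinates $u=-T_v$ equals $t-T_v(z)$, which gives the first claim.

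If the trajectory exits, $u$ is smooth by transversality and is a defining function for $M$ at the exit point. Strong pseudoconvexity says that $-T_v(z)$ is strictly plurisubharmonic in $z$. Thus the kernel of $\ddb u$ is $\CC v$, on which $\partial u\ne0$. So $-\log(-u)$ is strictly plurisubharmonic.
\end{proof}

\begin{lemma}\label{convex}
If $[a,b]=0$ and $\phi^b\phi^ax$ is defined by trajectories in $M$, then $T_{a+b}(x)>1$.
\end{lemma}
\begin{proof}
Suppose $T_{a+sb}(x)>1$ for $s<s_0\le1$. The trajectory $\gamma_s$ of $v_s=a+sb$ from $x$ reaches $\phi^b_s\phi^ax$ at time $1$, and it is homotopic to the broken path with these ends. Its energy is the integral of the closed form $\iota_{v_s}\omega$, so it is bounded. The lengths of the $\gamma_s$ are therefore bounded, and convexity of $\rho$ keeps them away from $bM$. They stay in a compact subset of $M$, so $T_{a+s_0b}(x)>1$. The condition is open in $s$, and the lemma follows.
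\end{proof}

\section{The Cone of Positive Generators}

In Sections 4 and 5 we are in the solvable case. Every nontrivial one-parameter subgroup of $G$ is then closed and noncompact.

The group acts unitarily on $\mathcal H$. Define self-adjoint operators $D_v$ by $\exp(sv)^*=e^{isD_v}$. For $v\ne0$, $D_v$ has no eigenvector $\alpha$, since $|\alpha|^2$ would be a finite invariant measure for a proper action of $\RR$. Put
\[\fc=\{v\in\fg\mid D_v\ge0\}.\]
Positivity can be tested on the smooth vectors, where $D_v$ is linear in $v$. So $\fc$ is a closed convex $\Ad(G)$-invariant cone, and $\fc\cap-\fc=0$. If $\alpha$ has bounded spectral support for $D_v$, analytic continuation in $s$ gives
\begin{equation}\label{semi}
(\phi^v_t)^*\alpha=e^{-tD_v}\alpha\qquad\text{on }\{T_v>t\}.
\end{equation}

\begin{lemma}\label{key}
If $T_v(x)=\infty$ and $|v|$ is bounded along the trajectory $x_t$, then $v\in\fc$.
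\end{lemma}
\begin{proof}
Let $\ell(t)$ be the length of the trajectory up to time $t$. By \eqref{norm} and Gronwall's inequality, $\phi^v_t$ maps the ball of radius $ce^{-C\ell(t)}$ about $x$ into a fixed set $\{\rho\le-\epsilon\}$, with differential bounded by $e^{C\ell(t)}$. Suppose $\alpha$ has compact spectral support in $(-\infty,-\lambda]$, where $\lambda>0$. Then $\alpha=(\phi^v_t)^*e^{tD_v}\alpha$ on this ball, and Cauchy's estimates bound its $k$-jet:
\begin{equation}\label{jet}
|j^k_x\alpha|\le C_k\,e^{-\lambda t+C_k\ell(t)}\|\alpha\|.
\end{equation}
If $\ell(t)=o(t)$, all jets vanish, so $\alpha=0$ and $D_v\ge0$. It thus suffices to prove that $|v|_{x_t}\to0$.

Let $V_y\subset\mathcal H$ be the orthogonal complement of $\{\alpha\mid j^k_y\alpha=0\}$. It is the finite-dimensional space of vectors representing linear functionals of the $k$-jet at $y$. Since $\mathcal H\ne0$ and $M_*/G$ is compact, we can fix $k$ so that $V_y\neq0$ for all $y\in M_*$. The representing vectors depend continuously on $y$. So for $y$ in a compact subset of $M_*$, each $V_y$ meets a fixed compact set of unit vectors.

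Since $\ell(t)\le Ct$, \eqref{jet} shows that the spectral supports of vectors in $V_x$ are bounded below. Then \eqref{semi} gives $V_{x_t}=e^{-tD_v}V_x$. The infimum of the spectral support defines a filtration of $V_x$, so it takes finitely many values $e_1,\dots,e_m$ on $V_x\setminus0$. Write $V_x=\bigoplus V^i$, where the infimum is $e_i$ on all of $V^i\setminus0$. As $t\to\infty$, the spectral measures of unit vectors in $e^{-tD_v}V^i$ concentrate at $e_i$, uniformly because the unit sphere of $V^i$ is compact. These subspaces are therefore asymptotically orthogonal. Hence the spectral measures of all unit vectors in $V_{x_t}$ concentrate on $\{e_1,\dots,e_m\}$.

Suppose $|v|_{x_{t_j}}\ge c$ with $t_j\to\infty$. Write $x_{t_j}=g_jy_j$ with $y_j$ in a compact subset of $M_*$. After passing to a subsequence, $v_j=\Ad(g_j^{-1})v\to v'\neq0$, and some unit vectors $u_j\in V_{y_j}$ converge to a vector $u$. The spectral measure of $u_j$ for $D_{v_j}$ is that of a unit vector of $V_{x_{t_j}}$ for $D_v$. These measures converge weakly to the spectral measure of $u$ for $D_{v'}$, since their Fourier transforms converge. The limit has finite support, so $D_{v'}$ has an eigenvector. This is a contradiction.
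\end{proof}

\begin{lemma}\label{short}
For all $x\in M$ and $v\ne0$ we have $\min(T_v(x),T_{-v}(x))\le C/|v|_x$.
\end{lemma}
\begin{proof}
Otherwise there are trajectories defined on $[-R_j,R_j]$, with $R_j\to\infty$, having speed $1$ at time $0$. Choose a time at which $R_j-|t|$ multiplied by the speed is maximal. Make this the origin, rescale to speed $1$ there, and translate the point into a fixed compact set. The new trajectories have speed at most $2$ for $|t|\le R_j/2$. A subsequence converges to a trajectory in $\bar M$ of some $v'\neq0$, defined on $\RR$, with bounded speed. On it $\rho$ is convex and bounded, hence constant, so it avoids the collar. Lemma \ref{key} gives $\pm v'\in\fc$, which is impossible.
\end{proof}

\begin{prop}\label{cone}
\begin{enumerate}
\item If $x_j\in M$, $(x_j,v_j)\to(x,v)$ in $\bar M\times\fg$ and $T_{v_j}(x_j)\to\infty$, then $v\in\fc$.
\item If some trajectory of $v$ escapes, then $\fc\ne0$ and $v\notin\fc$.
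\item If $v\in\fc$, then $T_v\equiv\infty$ and $|v|_{\phi^v_tx}\le C/t$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The speeds are uniformly bounded on $[0,T_{v_j}(x_j)/2]$: for small times by \eqref{norm}, and afterwards by Lemma \ref{short}. The limiting trajectory lies in $\bar M$ and has bounded speed. If $v\neq0$, strict convexity of $\rho$ in the collar forces it into $M$, and Lemma \ref{key} applies.

(2) Take points approaching the end of the trajectory, normalize $v$ to unit length at each, and translate into a compact set. The backward lifetimes tend to infinity. So a limit $v'\ne0$ of positive multiples of conjugates of $v$ satisfies $-v'\in\fc$. If $v\in\fc$, then also $v'\in\fc$, which is impossible.

(3) For $v\in\fc$, formula \eqref{semi} extends to all $\alpha\in\mathcal H$, and $e^{-tD_v}$ is a contraction. If the trajectory from $x$ exited at $p$, then $(\phi^v_t)^*\alpha_p(x)$ would remain bounded while $d\phi^v_t(x)$ converged to an isomorphism. This contradicts Lemma \ref{forms}. By (2) no trajectory escapes. The bound on the speed follows from Lemma \ref{short}.
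\end{proof}

Thus $v\in\fc$ as soon as one forward trajectory of $v$ is complete, and then $\phi^v$ maps $M$ holomorphically into itself.

\begin{prop}\label{zero}
If $\fc=0$, then $B$ is empty.
\end{prop}
\begin{proof}
The cone of $M_\epsilon$ is also zero, because $\rho$ is nonincreasing along complete trajectories. So every trajectory in $M_\epsilon$ exits. Let $\varphi_v=-\log T_v$, with lifetimes taken in $M_\epsilon$. This function changes only by a constant when $v$ is rescaled or $(x,v)$ is translated by $G$. By Lemma \ref{psh} and compactness, $\ddb\varphi_v\ge c\,\omega$ and $|d\varphi_v|\le C$ on $\bar M$ for every $v\ne0$.

Fix $v\neq0$ and $x\in M$. Apply Theorem \ref{dem} to $L=K^{-2}$ with the additional weight $s\varphi_v+n\chi\log|z-x|^2$, where $s$ is large. We obtain a holomorphic section of $K^{-1}$ which is nonzero at $x$ and square-integrable against $e^{-s\varphi_v}$. By the mean value inequality it belongs to $\mathcal S$.
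\end{proof}

\section{The Structure of the Group}

Assume now that $\fc\ne0$. Let $\fa=\fc-\fc$ and $d=\dim\fa$. Let $\inte\fc$ be the interior of $\fc$ in $\fa$, and let $\mathcal B\subset\fa^*$ be the interior of the dual cone. We use the standard fact that the linear automorphism group of $\fc$ acts properly on $\inte\fc$ and on $\mathcal B$, preserving a complete Riemannian metric \cite{V}.

\subsection{The group intrinsically}
If $|w|_{x_j}\to0$ for some sequence $x_j\in M$, then conjugates of $w$ tend to $0$ by \eqref{norm}. In that case $\ad w$ is nilpotent.

\begin{lemma}
The subspace $\fa$ is an abelian ideal.
\end{lemma}
\begin{proof}
It is an ideal because $\fc$ is invariant. By Proposition \ref{cone}(3), $\fc$ consists of ad-nilpotent elements, and in a solvable Lie algebra these form the nilradical. So $\fa$ is nilpotent. If it were not abelian, there would be $w$ in its second center and $v\in\fc$ with $[w,v]\ne0$. Then $\Ad(\exp sw)v=v+s[w,v]\in\fc$ for all real $s$, and so $\pm[w,v]\in\fc$, a contradiction.
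\end{proof}

Hence $A=\exp\fa\cong\RR^d$ is a closed normal subgroup, and $\phi^{a+b}=\phi^a\phi^b$ for $a,b\in\fc$. For $v\in\inte\fc$ define a norm on $\fa$ by $\|a\|_v=\inf\{\lambda>0\mid\lambda v\pm a\in\fc\}$.

\begin{lemma}\label{ray}
Let $v\in\inte\fc$ and let $x$ range over a compact subset of $M$. For all sufficiently large $t$ we have $\phi^v_tx\in M_*$ and
\[c\,\|a\|_v\le t\,|a|_{\phi^v_tx}\le C\|a\|_v\qquad(a\in\fa).\]
The constants $c,C$ do not depend on $v$ or on the compact set.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{tri} and compactness. Let $\|a\|_v=1$. The curve $s\mapsto\phi^{tv+sa}x$, $|s|\le t$, is a trajectory of $a$, so Lemma \ref{short} gives the upper bound. If $t|a|_{\phi^v_tx}$ is smaller than a suitable uniform constant, then $T_{\pm a}(\phi^v_tx)>2t$ by \eqref{low}. Lemma \ref{convex} then gives $T_{v\pm2a}(x)>t$. If this happened for a sequence $(x_j,a_j,t_j)$ with $t_j\to\infty$ and $a_j\to a$, Proposition \ref{cone}(1) would give $v\pm2a\in\fc$. This contradicts $\|a\|_v=1$.
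\end{proof}

\begin{lemma}\label{nilp}
If $w\in\fg$ commutes with some $v\in\inte\fc$, then $\ad w$ is nilpotent.
\end{lemma}
\begin{proof}
The maps $\phi^v_t$ carry trajectories of $w$ to trajectories of $w$. So $T_w(\phi^v_tx)$ is nondecreasing in $t$; call its limit $\hat T(x)$. It suffices to show that $\hat T\equiv\infty$. Indeed, the same then holds for $-w$, and Lemma \ref{short} gives $|w|_{\phi^v_tx}\to0$.

We first claim that
\begin{equation}\label{hat}
T_{w+a}(y)\le\hat T(y)\qquad(a\in\fa,\ y\in M).
\end{equation}
For $b=b'+ib''\in\fa+i\fc$ put $\Phi^b=\exp(b')\phi^{b''}$. Regard elements of $\fg\otimes\CC$ as vector fields, with $i$ acting as $J$. Since $\fa$ is an abelian ideal, $\Phi^b$ carries the field $\xi$ to $\xi+[b,\xi]$. Let $y(s)$, $0\le s\le s_1$, be a trajectory of $w+a$ starting at $y$. Solve the linear equation
\[\dot b+ia+i[b,w]=0,\qquad b(0)=iRv.\]
Since $[v,w]=0$, the solution is $iRv$ plus a curve independent of $R$. For large $R$ its imaginary part lies in $\inte\fc$. Then $\Phi^{b(s)}y(s)$ is a trajectory of $w$ starting at $\phi^v_Ry$. This proves \eqref{hat}.

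Suppose $\hat T(x)=s+\epsilon$ is finite, where $0<\epsilon<s$. For large $t$ the point $y=\phi^w_s\phi^v_tx$ is defined and lies in $M_*$, and
\[\hat T(y)=\epsilon,\qquad T_w(y)>\epsilon/2,\qquad T_{-w}(y)>s.\]
Lemma \ref{short} gives $|\epsilon w|_y\le C$. By \eqref{low} and \eqref{hat}, $|\epsilon w+a|_y\ge c$ for all $a\in\fa$. Translate $y$ into a compact set and let $\epsilon\to0$. The conjugates of $\epsilon w$ have a limit point $w'\notin\fa$. But $T_{-\epsilon w}(y)>s/\epsilon\to\infty$, so $-w'\in\fc$ by Proposition \ref{cone}(1). This is a contradiction.
\end{proof}

\begin{theorem}\label{struct}
The centralizer $Z$ of $\fa$ in $G$ is connected and nilpotent. The image $\Gamma\cong G/Z$ of $G$ in $GL(\fa)$ is closed and acts simply transitively on $\inte\fc$ and on $\mathcal B$.
\end{theorem}
\begin{proof}
A relatively compact one-parameter subgroup of $\Gamma$ fixes a point of $\inte\fc$, by averaging. It is then unipotent by Lemma \ref{nilp}, hence trivial. So all one-parameter subgroups of $\Gamma$ are closed, and $\Gamma$ contains no circle. By Malcev's theorem, an analytic subgroup containing the closures of its one-parameter subgroups is closed \cite[Ch.\ XVI]{Ho}. Thus $\Gamma$ is closed, contractible, and has no nontrivial compact subgroup. It follows that $Z$ is connected, and that $\Gamma$ acts freely and properly on $\inte\fc$ and on $\mathcal B$. By Lemma \ref{nilp} and Engel's theorem, $Z$ is nilpotent.

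Let $v\in\inte\fc$ and $x\in M$. For large $t$ write $\phi^v_tx=g_ty_t$, with $y_t$ in a fixed compact subset of $M_*$, and put $v_t=t\Ad(g_t^{-1})v$. Lemma \ref{ray} says that $\|\cdot\|_{v_t}\approx|\cdot|_{y_t}$ on $\fa$. So $v_t$ lies in a compact subset of $\inte\fc$ which does not depend on $v$.

The positive scalars therefore define an isometric flow on $(\inte\fc)/\Gamma$ whose orbits all eventually stay in one compact set. A precompact half-orbit of an isometric flow accumulates at its initial point. Hence the whole quotient is compact. It is also a contractible manifold without boundary, so it is a point. Thus $\dim\Gamma=d$, and the orbits of $\Gamma$ in the connected manifold $\mathcal B$ are open as well.
\end{proof}

\subsection{A weight}
For an $A$-invariant function $f$ define $\mu_f(x)\in\fa^*$ by
\begin{equation}\label{mu}
\mu_f(x)(a)=-\tfrac12(Ja)f(x).
\end{equation}
For $a\in\fc\setminus0$ the function $\rho$ is nonincreasing along trajectories, and it is strictly convex along them in the collar. So $\mu_\rho$ takes values in $\bar{\mathcal B}$, and in $\mathcal B$ on the collar, including $bM$.

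\begin{lemma}\label{tau}
There is a smooth $Z$-invariant function $\tau$ on $\bar M$ such that $d\tau$ is $G$-invariant and $\mu_\tau(x)\in\mathcal B$ for $x\in M_*$.
\end{lemma}
\begin{proof}
Let $\sigma(x)$ be the Gram determinant of a fixed basis of $\fa$ for the norm $|\cdot|_x$. Then $\sigma(gx)=\det(\Ad(g)|_\fa)^{-2}\sigma(x)$. Let $x$ vary in a compact subset of $M$, and let $a\in\fc$. The map $\phi^a$ does not decrease the lifetimes $T_{\pm b}$, $b\in\fa$. By \eqref{low} and Lemma \ref{short}, $|b|_{\phi^ax}\le C|b|_x$. Moreover $|a|_{\phi^ax}\le C$ by Proposition \ref{cone}(3). Consequently
\[\sigma(\phi^ax)\le C(1+|a|_x)^{-2}.\]
The same bounds show that the trajectory from $x$ to $\phi^ax$ has length at most $C\log(2+|a|_x)$. So $d\phi^a$ grows at most polynomially in $a$. For large $N$ the function
\[F(x)=\int_\fc\sigma(\phi^ax)^N\,da\]
is therefore of class $C^1$, and $F/\sigma^{N-1/2}$ is $G$-invariant. For $b\in\fc\setminus0$, the number $F(\phi^b_sx)$ is the integral of the same integrand over $sb+\fc$. Since $-b\notin\fc$, it is at most $F(x)-cs$ for small $s>0$. Thus $\mu_{\log F}\in\mathcal B$. To obtain $\tau$ from $\log F$, replace $\log(F/\sigma^{N-1/2})$ by a smooth invariant function on $\bar M$ which is $C^1$-close to it on $M_*$.
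\end{proof}

\subsection{An inequality for invariant subvarieties}\label{dil}
Fix $\eta_0\in\mathcal B$. By Theorem \ref{struct}, for each $t>0$ there is a unique element of $\Gamma$ which multiplies $\eta_0$ by $t$. These elements form a one-parameter group. Lift it to a one-parameter group $(h_t)_{t>0}$ in $G$, so that
\[\eta_0\circ\Ad(h_t)=t\eta_0.\]
The maps $t^{-1}\Ad(h_t)|_\fa$ fix $\eta_0$, so they lie in a compact group. Therefore $\det\Ad(h_t)|_\fa=t^d$, and there is $v\in\inte\fc$ with $\Ad(h_t)v=tv$. Let $\mathfrak z$ be the Lie algebra of $Z$, and define $\kappa$ by
\[\det\Ad(h_t)|_{\mathfrak z}=t^\kappa.\]

\begin{lemma}\label{kappa}
Let $x$ be a regular point of an invariant analytic subset of $M$, with $\rho(x)>-1$. Let $l$ be the dimension of the subset at $x$. Then $\kappa<l$.
\end{lemma}
\begin{proof}
Let $Y$ be the union of the $l$-dimensional components, and put $u=-T_{-v}$. By Lemmas \ref{psh} and \ref{short}, $u$ is plurisubharmonic and locally bounded. It is $Z$-invariant, and
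\[u\circ\phi^v_s=u-s,\qquad u\circ h_t=tu.\]
Let $O$ be the open set of points whose backward trajectory exits. It contains $x$. Consider on $O$ the measure
\[\nu=(\ddb u)^{l-1}\wedge i\partial u\wedge\db u\wedge[Y].\]
By Lemma \ref{psh} it is a positive volume form on $Y$ near $x$. By the Chern--Levine--Nirenberg inequality for locally bounded plurisubharmonic functions \cite[Ch.\ III, \S3]{D2}, it gives finite mass to $O\cap E$ for each compact $E\subset M$. It is invariant under $Z$ and $\phi^v_s$, and $h_t^*\nu=t^{l+1}\nu$. Let $\bar\nu$ be its quotient by the Haar measure of $Z$. We evaluate $\bar\nu$ on the images of sets in $M/Z$. Then $h_t^*\bar\nu=t^{l+1-\kappa}\bar\nu$.

Let $N\subset O$ be a small compact neighborhood of $x$ in the hypersurface $\{u=u(x)\}$. For small $t>0$ put
\[R_t=h_t\{\phi^v_sy\mid y\in N,\ 1/t\le s\le2/t\}.\]
By flow invariance, the set in braces has $\bar\nu$-measure $c/t$ with $c>0$. Hence $\bar\nu(R_t)=c\,t^{l-\kappa}$.

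Lemma \ref{ray} shows that $R_t\subset M_*$ and that the norms $|\cdot|_y$, $y\in R_t$, are uniformly comparable to a fixed norm on $\fa$. Since $\Gamma$ is closed in $GL(\fa)$, the union of the $R_t$ is compact modulo $Z$. It therefore has finite $\bar\nu$-measure. At the backward exit point of any point of $ZR_t$ we have $|v|\approx1/t$. So for large $L$ the sets $ZR_{L^{-j}}$ are disjoint. Thus $\sum_jL^{-j(l-\kappa)}<\infty$, and $\kappa<l$.
\end{proof}

\section{Sections of Fixed Frequency}

This section applies both to the central case and to the solvable case with $\fc\neq0$. In either case $A$ is a closed abelian normal subgroup of dimension $d$ with Lie algebra $\fa$, and we define $\mu_f$ by \eqref{mu}. Put $\psi=\tau+C_0\rho$, where $\tau=0$ in the central case. Choose $C_0$ so that $\ddb\psi\ge\omega$ on the collar, and write $\mu=\mu_\psi$.

\subsection{The basic estimate}
Let $\eta\in\fa^*\setminus0$ define a character $e^{i\eta}$ of $A$. A $K^{-1}$-valued form $u$ has {\it frequency} $\eta$ if $\exp(a)^*u=e^{i\eta(a)}u$ for $a\in\fa$. Given $s>0$, we integrate $|u|^2$ over $M/A$ against the quotient of $e^{-s\psi}dV$ by Haar measure. Call the resulting Hilbert spaces $L^2_\eta$.

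Choose a discrete cocompact subgroup $\Lambda\subset A$ on which the character is trivial. Up to a constant factor in the norm, $L^2_\eta$ is an isotypic component for the torus $A/\Lambda$ in the weighted $L^2$ space of $M/\Lambda$. So the $\db$-Neumann Laplacians $\square_0,\square_1$ of $M/\Lambda$ act in it.

Holomorphic sections in $L^2_\eta$ belong to $\mathcal S$. Indeed, on $\{\rho\le-\epsilon\}$ the mean value inequality gives $|u|^2\le C_\epsilon e^{s\psi}\sigma^{-1/2}\|u\|^2$. Here $\sigma$ is the Gram determinant of a basis of $\fa$, and both $\psi$ and $\log\sigma$ are Lipschitz.

We write $|\cdot|_x$ also for the dual norm on $\fa^*$.

\begin{lemma}\label{gap}
For each $\delta>0$ there are $s$ and $C$ with the following property. Given $\eta$, let $W$ be the set of points of $M_*$ within distance $1$ of
\[\{x\in M_*\mid|\eta-s\mu(x)|_x\le\delta s\}.\]
Then every $u\in L^2_\eta$ in the form domain of $\square_1$ satisfies
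\[\|\db u\|^2+\|\db^*u\|^2\ge2\|u\|^2-C\int_W|u|^2.\]
\end{lemma}
\begin{proof}
Constants in this proof do not depend on $s$ or $\eta$. By completeness and H\"ormander's density lemma, we may take $u$ smooth with compact support in $\bar M/\Lambda$. The Morrey--Kohn--H\"ormander formula \cite{H}, \cite[\S1.4]{MM} gives
\begin{equation}\label{mkh}
\|\db u\|^2+\|\db^*u\|^2\ge\|\bar\nabla u\|^2+(cs-C)\int_{\rho\ge-1}|u|^2-Cs\int_{\rho<-1}|u|^2.
\end{equation}

Cover $\{\rho\le-1\}$ by the $A$-saturations of balls $B(x_j,r_0/2)$ with centers in this set. Take $r_0$ small, depending on $\delta$, so that $B(x_j,r_0)\subset M_*$. Since $G/A$ acts cocompactly on $\bar M/A$, we may arrange that the sets $AB(x_j,r_0)$ have bounded overlap. Choose $A$-invariant cutoffs $\theta_j$ with bounded gradients, supported in these sets and equal to $1$ on $B(x_j,r_0/2)$.

Keep only the indices with $|\eta-s\mu(x_j)|_{x_j}>\delta s$, and put $\Theta=\sum\theta_j^2$. Then $\Theta\ge1$ on $\{\rho\le-1\}\setminus W$. For each remaining $j$ there is $a=a_j\in\fa$ with $|a|_{x_j}=1$ and $\eta(a)-s\mu(a)\ge\delta s/2$ on the support of $\theta_j$.

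By \eqref{norm}, $\nabla_au=i\eta(a)u+O(|u|)$ there. Hence, pointwise,
\[\im\langle(\nabla_a+i\nabla_{Ja})u,u\rangle=\eta(a)|u|^2+\tfrac12(Ja)|u|^2+O(|u|^2).\]
Multiply by $\theta_j^2$ and integrate by parts against $e^{-s\psi}dV$. The second term on the right contributes $-s\mu(a)\theta_j^2|u|^2$, up to an error $O(|u|^2)$ on the support of $\theta_j$. Summing over $j$ gives
\[cs\int\Theta|u|^2\le C\int\Theta|\bar\nabla u||u|+C\|u\|^2.\]
Therefore $\|\bar\nabla u\|^2\ge cs^2\int\Theta|u|^2-Cs\|u\|^2$. Insert $s^{-1/2}$ times this inequality in \eqref{mkh}. The coefficient of $|u|^2$ is then at least $cs-Cs^{1/2}$ in the collar, at least $cs^{3/2}-Cs$ where $\Theta\ge1$, and at least $-Cs$ elsewhere. Now take $s$ large.
\end{proof}

Let $Q_\eta$ and $P_\eta$ be the spectral projections in $L^2_\eta$ of $\square_0$ for $(0,1]$ and of $\square_1$ for $[0,1]$. The polar part of $\db Q_\eta$ maps the range of $Q_\eta$ isometrically into that of $P_\eta$.

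\subsection{Peak sections}\label{peak}
Let $p\in bM$ and suppose $\eta_0=\mu_\rho(p)\ne0$. Since $\rho$ is invariant and $\fa$ is abelian, $\ddb\rho$ vanishes on $\fa\times\fa$. So the orbit $Ap$ is totally real. It has a neighborhood with coordinates $w\in\fa\otimes\CC$ and $z\in\CC^{n-d}$, where $\im w$ and $z$ are small, in which $A$ acts by real translations of $w$. If $A$ is a circle, $w$ is taken modulo its period.

The function $\rho$ depends only on $(\im w,z)$, and it is strictly convex in $\im w$. By the implicit function theorem, for each small $\zeta$ there is a boundary point $p_\zeta$ with $\re w=0$, $z=\zeta$ and $\mu_\rho(p_\zeta)\in\RR_+\eta_0$. A substitution $w\mapsto w+Lz$, with $L$ complex linear, removes the mixed terms from the Hessian of $\rho$ at $p_\zeta$. What remains is a positive form in $\im w$ and a form in $z$ with positive Hermitian part. We thus obtain a holomorphic function $F_\zeta=i\eta_0(w)+(\text{a polynomial in }z)$ and a number $\lambda_\zeta\approx1$ such that, uniformly in $\zeta$,
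\begin{equation}\label{levi}
F_\zeta(p_\zeta)=0,\qquad\rho-\lambda_\zeta\re F_\zeta\approx\dist(\cdot,Ap_\zeta)^2.
\end{equation}

Let $k$ be large and such that $k\eta_0$ defines a character. Put $r_k=k^{-1/2}\log k$. Let $\chi$ be a standard $A$-invariant cutoff supported in the $r_k$-neighborhood $U_{k,\zeta}$ of $Ap_\zeta$, and equal to $1$ on the $r_k/2$-neighborhood. With $\partial_w\wedge\partial_z$ the coordinate frame of $K^{-1}$, set
\[f_{k,\zeta}=\chi\,e^{kF_\zeta}\,\partial_w\wedge\partial_z\in L^2_{k\eta_0}.\]
Fix $a_0\in\fa$ with $\eta_0(a_0)>0$, and let $x_{k,\zeta}\in M$ be the point $p_\zeta+ia_0/k$.

\begin{lemma}\label{nonzero}
Suppose $\|Q_{k\eta_0}f_{k,\zeta}\|=o(\|f_{k,\zeta}\|)$ as $k\to\infty$, where $\zeta$ may depend on $k$. Then $x_{k,\zeta}\notin B$ for large $k$.
\end{lemma}
\begin{proof}
Write $f=f_{k,\zeta}$ and $N=n-(d-1)/2$. The quotient $M/A$ has real dimension $2n-d$, and $\rho$ is a coordinate on it. So \eqref{levi} gives $\|f\|^2\le Ck^{-N}$, and it shows that $\|\db f\|$ decays faster than any power of $k$. Let $g$ be the projection of $f$ onto the holomorphic sections. Then
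\[\|f-g\|\le\|Q_{k\eta_0}f\|+\|\db f\|=o(k^{-N/2}).\]

Take $F_\zeta$ as the first coordinate. Consider the polydisc centered at $x_{k,\zeta}$ with radius $c/k$ in that coordinate and $ck^{-1/2}$ in the others. For small $c$ it lies in $M\cap\{\chi=1\}$, by \eqref{levi}. Its volume is $\approx k^{-n-1}$, and it meets each $A$-orbit in a set of measure at most $Ck^{-1-(d-1)/2}$. Since $f-g$ is holomorphic there,
\[|(f-g)(x_{k,\zeta})|^2\le Ck^N\|f-g\|^2\to0.\]
But $|f(x_{k,\zeta})|\ge c$. So $g\in\mathcal S$ does not vanish at $x_{k,\zeta}$.
\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Proposition \ref{anti}]
By \S\ref{red} and Proposition \ref{zero}, we are in one of the two situations of Section 6. Suppose $B$ meets $\{\rho>-1\}$. Choose a regular point $x$ of $B$ in this set, and let $l=\dim_xB$.

Some trajectory of an element of $\fa$ through $x$ exits, by Lemma \ref{tri}. In the solvable case we take the backward trajectory of an element of $\inte\fc$. Let $p$ be the exit point and put $\eta_0=\mu_\rho(p)$. Then $\eta_0\neq0$ by transversality, and $\eta_0\in\mathcal B$ in the solvable case.

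The local flow is biholomorphic and preserves $B$. So we may slide $x$ into the chart of \S\ref{peak}. There $B$ contains the part in $M$ of each slice $\{z=\zeta\}$ that it meets. Hence there is a complex submanifold $Y\subset\CC^{n-d}$ through $0$, of dimension $m=l-d$, such that
\begin{equation}\label{inB}
x_{k,\zeta}\in B\qquad(\zeta\in Y,\ k\text{ large}).
\end{equation}

{\it The central case.} Here $\mu$ is bounded and the norms $|\cdot|_y$ on $\fa$ are uniformly comparable. Fix $s$ by Lemma \ref{gap} with $\delta=1$. For $\eta=k\eta_0$ with $k$ large, the set $W$ is empty. So $P_\eta=0$, and therefore $Q_\eta=0$. Now Lemma \ref{nonzero} with $\zeta=0$ contradicts \eqref{inB}.

{\it The solvable case.} By Lemma \ref{tau}, $\mu$ is an equivariant map from $M_*$ to $\mathcal B$. Take a compact subset of $M_*$ which meets every orbit in $M_*$. Choose $\delta$ so that, for $y$ in this subset, the $|\cdot|_y$-balls of radius $\delta$ about $\mu(y)$ lie in one compact subset of $\mathcal B$. Fix $s$ by Lemma \ref{gap}. Since $G/Z$ acts properly on $\mathcal B$, the $Z$-invariant set $W$ belonging to $\eta_0$ is compact modulo $Z$.

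The nilpotent group $Z/\Lambda$ is unimodular. It acts freely and properly on $M/\Lambda$, preserving the weight, and it commutes with $P=P_{\eta_0}$ and $Q=Q_{\eta_0}$. We use the von Neumann trace $\Tr$ on invariant operators, which is the tensor product of the Plancherel trace of the group with the usual trace on the quotient; see \cite{P1,P2}. For an invariant projection whose range has orthonormal basis $(e_j)$, it equals $\int\beta\sum|e_j|^2$. Here $\beta\ge0$ is a continuous function with integral $1$ over each orbit, whose support is proper over $M/Z$.

Lemma \ref{gap} gives $P\le CP1_WP$. Therefore
\[\Tr Q\le\Tr P\le C\Tr(P1_WP)=C\Tr(1_WP1_W)<\infty.\]
The last trace is finite because $W$ is compact modulo $Z$ and, by interior elliptic regularity, $\sum|e_j|^2$ is locally bounded for the range of $P$.

For an $A$-invariant set $V$ put $q_k(V)=\int_{V/A}\sum|e_j|^2$, where $(e_j)$ is now an orthonormal basis of the range of $Q_{k\eta_0}$. If $f$ is supported in $V$, then
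\begin{equation}\label{cs}
\|Q_{k\eta_0}f\|^2\le q_k(V)\|f\|^2.
\end{equation}
Let $h_k$ be as in \S\ref{dil}. Since $\psi\circ h_k-\psi$ is constant, $h_k^*$ is a multiple of a unitary map $L^2_{\eta_0}\to L^2_{k\eta_0}$, and it intertwines the Laplacians. So $q_k(V)=q_1(h_kV)$.

Let $U$ be a fixed $A$-invariant neighborhood of $p$ in $\bar M$, with $U/A$ relatively compact. By properness, the set of elements of $Z/A$ which move a given point into $U$ has uniformly bounded Haar measure. Conjugation by $h_k$ multiplies this Haar measure by $k^{\kappa-d}$. Since $q_1$ is $Z$-invariant, Fubini's theorem gives
\[q_k(U)=q_1(h_kU)\le Ck^{\kappa-d}\Tr Q.\]

There are at least $c\,r_k^{-2m}$ points $\zeta\in Y$ for which the sets $U_{k,\zeta}\cap\bar M$ are disjoint and contained in $U$. For one of these points,
\[q_k(U_{k,\zeta})\le Ck^{\kappa-d}r_k^{2m}=Ck^{\kappa-l}(\log k)^{2m}.\]
This tends to zero by Lemma \ref{kappa}. By \eqref{cs}, Lemma \ref{nonzero} applies, and it contradicts \eqref{inB}.
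\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{anti} to $M_\epsilon$ with $\epsilon$ small, and let $U=\{-1/2<\rho\le0\}$. Given finitely many points of $U$, a generic linear combination of the resulting sections gives a holomorphic section $g$ of $K^{-1}$ on $M_\epsilon$ which vanishes at none of them. It has exponential growth on $\bar M$.

For (1), take $g(p)\ne0$ and let $f=g\,\alpha_p$, with $\alpha_p$ as in Lemma \ref{forms}. For (2), take $f=g\,\alpha$, where $\alpha$ is a square-integrable holomorphic $n$-form on $M_\epsilon$ with suitably prescribed jets. Such a form exists by Lemma \ref{forms}, and it is bounded on $\bar M$ by the mean value inequality.
\end{proof}

\end{document}
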